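\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\until}{\,\mathcal{U}}
\newcommand{\since}{\,\mathcal{S}}
\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\nc}{\textsc{NC}$^1$}
\newcommand{\ps}{\textsc{PSpace}}
\newcommand{\nexp}{\textsc{NExp}}
\newcommand{\conexp}{co\textsc{NExp}}
\newcommand{\es}{\textsc{ExpSpace}}
\newcommand{\ees}{2\textsc{ExpSpace}}

\title{The Data Complexity of Interval-Based and\\ Pointwise Repairs in DatalogMTL}
\author{Claude}
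\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study query answering over temporal datasets that contradict a DatalogMTL program, when consistency is restored by shrinking time intervals or by deleting individual timepoints. Our first result is that propositional programs over the integers have \nc{} data complexity for both kinds of repair and for all datasets. This was previously known for repairs that delete whole facts. Our second result classifies, for arbitrary programs and both the integer and the rational timeline, the data complexity of repair existence and of brave, CQA and intersection entailment. Pointwise repairs over the rationals are undecidable. In every other case we obtain tight bounds, which range from \ps{} to \ees.
\end{abstract}

\section{Introduction}

DatalogMTL \cite{Brandt} adds the operators of metric temporal logic to Datalog and is evaluated over facts that hold during time intervals. When facts contradict rules, a common remedy is to consider the \emph{repairs} of the data, that is, its maximal consistent parts. An answer is then accepted if it follows from every repair (CQA semantics \cite{ABC}), from some repair (brave semantics \cite{BR}), or from the intersection of the repairs \cite{Lembo}.

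Bienvenu, Bourgaux and Khodadaditaghanaki \cite{BBK} brought these semantics to DatalogMTL. They distinguish $s$-repairs, which delete whole facts, $i$-repairs, which shrink intervals, and $p$-repairs, which delete timepoints. For $s$-repairs, they prove that entailment is \ps-complete in data complexity, and \nc-complete for propositional programs over $\Z$. Their complexity results for the two finer notions concern bounded datasets over $\Z$, where repairs always exist: \ps-completeness for $i$-repairs, bounds for some fragments, and an \es{} upper bound for $p$-repairs. They ask whether their tractability results carry over to $i$-repairs, what the exact complexity of the bounded case is, and whether the existence of repairs and conflicts is decidable in general. The only later work on these questions that we know of computes $p$-repairs of bounded datasets in a fragment with a single temporal operator \cite{Kho}.

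In this paper, we extend the \nc{} bound to all kinds of repair and all datasets, close the gap for $p$-repairs of bounded datasets, and settle the existence problems. More generally, we prove the following.

\begin{theorem}\label{thm:main}
The data complexity of repair existence and query entailment for $i$- and $p$-repairs is as shown in Table~\ref{tab}. Existence of an $i$-conflict is decidable over $\Z$ and $\Q$. Existence of a $p$-conflict is decidable over $\Z$ and undecidable over $\Q$.
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{lccccc}
\toprule
& propositional & \multicolumn{4}{c}{arbitrary programs}\\
\cmidrule(lr){3-6}
& $\Z$, all data & $\Z$, bounded & $\Z$, all data & $\Q$, bounded & $\Q$, all data\\
\midrule
$i$-repair existence & \nc & trivial$^\dagger$ & \ps & \ps & \nexp\\
$i$-brave & \nc & \ps$^\dagger$ & \ps & \ps & \nexp\\
$i$-CQA & \nc & \ps$^\dagger$ & \conexp & \ps & \conexp\\
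$i$-intersection & \nc & \ps$^\dagger$ & \ps & \ps & \conexp\\
\midrule
$p$-repair existence & \nc & trivial$^\dagger$ & \es & undecidable & undecidable\\
$p$-brave & \nc & \ps & \es & undecidable & undecidable\\
$p$-CQA & \nc & \conexp & \es & undecidable & undecidable\\
$p$-intersection & \nc & \ps & \ees & undecidable & undecidable\\
\bottomrule
\end{tabular}
\caption{Data complexity. Each class denotes a completeness result. Entries marked $\dagger$ are from \cite{BBK}.}\label{tab}
\end{table}

Our upper bounds build on the automata and timeline decompositions developed for DatalogMTL by Wa{\l}\k{e}ga et al.\ \cite{W19,W20} and on two-way alternating automata \cite{V88,V98}. Expressing maximality or minimality by complementing an automaton is an idea found in \cite{BBK} and in work on stable models \cite{W24}, where there is a similar divide between $\Z$ and $\Q$. Our lower bounds use coding by residues \cite{SM}, its combination with serialisability due to G\"oller and Lohrey \cite{GL}, and the storage of configurations in unit intervals \cite{AD}.

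Section~\ref{sec:prelim} recalls DatalogMTL, and Section~\ref{sec:rep} recalls repairs and gives two reductions. Section~\ref{sec:compl} presents the results that make up Theorem~\ref{thm:main}. The appendix contains the full proofs.

\section{Preliminaries: DatalogMTL}\label{sec:prelim}

\paragraph{Syntax}
The timeline $\mathbb T$ is $\Z$ or $\Q$. Intervals have endpoints in $\mathbb T\cup\{-\infty,\infty\}$, and a \emph{range} $\varrho$ is an interval with non-negative endpoints. \emph{Literals} are built from relational atoms and $\top$ with the unary operators $\boxplus_\varrho,\boxminus_\varrho,\Diamond^+_\varrho,\Diamond^-_\varrho$ and the binary operators $\mathcal U_\varrho,\mathcal S_\varrho$. A \emph{program} $\Pi$ is a finite set of rules $H\gets A_1\land\dots\land A_k$, where the $A_j$ are literals and $H$ is $\bot$ or an atom preceded by zero or more boxes. It is \emph{propositional} if its predicates are nullary.

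A \emph{dataset} $\D$ is a finite set of \emph{facts} $\alpha@\iota$, with $\alpha$ a ground atom and $\iota$ a non-empty interval. It is \emph{bounded} if all endpoints are finite. As in \cite{BBK}, datasets are in \emph{normal form}: the intervals of two different facts with the same atom never have an interval as their union.

\paragraph{Semantics}
A \emph{point} is a pair $(\alpha,t)$ of a ground atom and a timepoint. An interpretation is a set of points, and we also view a dataset as the set of points that it asserts. The literal $\boxplus_\varrho A$ (resp.\ $\Diamond^+_\varrho A$) holds at $t$ if $A$ holds at every (resp.\ some) time in $t+\varrho$. The literal $A\until_\varrho A'$ holds at $t$ if $A'$ holds at some $t'\in t+\varrho$ and $A$ holds throughout $(t,t')$. The other three operators are the mirror images of these. We abbreviate
\[
\Box A=\boxplus_{[0,\infty)}\boxminus_{[0,\infty)}A,\qquad
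\Diamond A=\Diamond^+_{[0,\infty)}\Diamond^-_{[0,\infty)}A,\qquad
\ominus A=\Diamond^-_{[1,1]}A .
\]
A model of $\Pi$ satisfies all ground instances of the rules at all times, with $\bot$ always false. A set $\B$ of points is \emph{consistent} if some model of $\Pi$ contains it. We assume that $\emptyset$ is consistent.

If $\bot$ is treated as an ordinary atom, there is a least model containing $\B$, and we say that $\B$ \emph{derives} whatever holds in it. Thus $\B$ is consistent iff it derives $\bot$ nowhere. A consistent $\B$ \emph{entails} the query $\alpha@\iota$ iff it derives $\alpha$ throughout $\iota$.

\section{Repairs and Conflicts on Time Intervals}\label{sec:rep}

For a set $\B$ of points and a fact $\varphi=\alpha@\iota$, let $\B_\varphi=\{t\in\iota\mid(\alpha,t)\in\B\}$.

\begin{definition}[\cite{BBK}]
Every set $\B$ of points of $\D$ is a \emph{$p$-subset} of $\D$. It is an \emph{$i$-subset} if $\B_\varphi$ is a (possibly empty) interval for every fact $\varphi\in\D$, and an \emph{$s$-subset} if each $\B_\varphi$ is empty or the whole interval of $\varphi$. For $x\in\{s,i,p\}$, an \emph{$x$-repair} is a maximal consistent $x$-subset, and an \emph{$x$-conflict} is a minimal inconsistent $x$-subset.
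\end{definition}

The original definition uses possibly infinite sets of facts in normal form. It is equivalent to ours, since every set of points can be written in that way: by its maximal intervals over $\Z$, and by punctual facts over $\Q$.

\begin{definition}[\cite{BBK}]
Suppose that $\D$ has an $x$-repair. A query is entailed under \emph{$x$-brave}, \emph{$x$-CQA} or \emph{$x$-intersection} semantics if it is entailed, respectively, by some $x$-repair, by all $x$-repairs, or by the intersection $\I$ of all $x$-repairs.
\end{definition}

\begin{example}[cf.\ \cite{BBK}]
The dataset $\{P@[0,\infty)\}$ has no $i$- or $p$-repair w.r.t.\ $\bot\gets\boxplus_{[0,\infty)}P$. A consistent subset misses arbitrarily late points, so it can always be enlarged.
\end{example}

This example can be used to discard unwanted repairs. The predicates $\mn{Fill}$, $\mn{Esc}$ and $\mn{Good}$ below are fresh.

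\begin{lemma}\label{lem:filter}
Let $x\in\{i,p\}$ and let $\beta$ be a ground atom. Add the fact $\mn{Fill}@[0,\infty)$ to $\D$, and add the rules $\bot\gets\boxplus_{[0,\infty)}\mn{Fill}$ and $\bot\gets\mn{Fill}\land\Diamond\beta$ to $\Pi$. The $x$-repairs of the new instance are the $x$-repairs of the old one that derive $\beta$ somewhere.

Over $\Q$, the same holds with the bounded fact $\mn{Fill}@(0,2)$, if the first rule is replaced by $\bot\gets\boxplus_{(0,1)}\mn{Fill}$ for $x=i$, and by $\bot\gets\mn{Fill}\until_{(0,1)}\top$ for $x=p$.
\end{lemma}

The next lemma transfers lower bounds from existence to entailment, on instances that do have repairs.

\begin{lemma}\label{lem:escape}
Suppose that the empty interpretation is a model of $\Pi$, that all predicates of $\D$ occur in $\Pi$, and that $\emptyset$ is not an $x$-repair. Add the fact $\mn{Esc}@\{0\}$ and, for each predicate $S$ of $\Pi$, the rules $\bot\gets\mn{Esc}\land\Diamond S(\vec v)$ and $\mn{Good}\gets\Diamond S(\vec v)$. The new instance has an $x$-repair, and the following are equivalent:
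\begin{enumerate}
\item the old instance has an $x$-repair;
\item $\mn{Good}@\{0\}$ is entailed under $x$-brave semantics;
\item $\mn{Esc}@\{0\}$ is not entailed under $x$-CQA semantics;
\item $\mn{Esc}@\{0\}$ is not entailed under $x$-intersection semantics.
\end{enumerate}
\end{lemma}

\section{Data Complexity Analysis}\label{sec:compl}

Throughout, the program and the query predicate are fixed. The input consists of the dataset and the ground query, with numbers in binary. Upper bounds hold for every program, and lower bounds for some program. Entailment is only asked for inputs that have a repair, and all our lower bounds respect this restriction.

\subsection{Results for Propositional Programs over $\Z$}\label{sec:prop}

We start with the tractable case.

\begin{proposition}\label{prop:nc}
Let $\Pi$ be propositional, $\mathbb T=\Z$ and $x\in\{s,i,p\}$. The following problems are in \nc{} for arbitrary datasets: entailment under the three $x$-semantics, existence of an $x$-repair or $x$-conflict, and testing whether a finite set of facts describes an $x$-repair or $x$-conflict. The entailment problems are \nc-complete, and so is repair existence for $x\in\{i,p\}$.
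\end{proposition}

The automata of \cite{BBK} guess a repair at the endpoints of the data, which suffices only for $x=s$. We instead define each problem in monadic second-order logic over the whole timeline, and compress long stretches of time only afterwards.

\subsection{Results for $i$-Repairs}\label{sec:i}

Over $\Z$, unbounded intervals raise the complexity of CQA alone.

\begin{proposition}\label{prop:iZ}
Over $\Z$, $i$-repair existence, $i$-brave entailment and $i$-intersection entailment are \ps-complete, and $i$-CQA entailment is \conexp-complete.
\end{proposition}

An endpoint chosen by a repair may need exponentially many bits, and its residues can then store a tiling of an exponential square. The other three problems avoid this cost because they need only a consistent set that is guaranteed to extend to a repair. Over $\Q$, the extension may fail even inside a bounded interval, and this saving is lost.

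\begin{proposition}\label{prop:iQ}
Over $\Q$, $i$-repair existence and $i$-brave entailment are \nexp-complete, and $i$-CQA and $i$-intersection entailment are \conexp-complete. For bounded datasets, all four problems are \ps-complete. On both timelines, $i$-conflict existence is in \nexp.
\end{proposition}

\subsection{Results for $p$-Repairs over $\Z$}\label{sec:pZ}

We first replace the \es{} bounds of \cite{BBK} by tight ones.

\begin{proposition}\label{prop:pb}
For bounded datasets over $\Z$, $p$-brave and $p$-intersection entailment are \ps-complete, and $p$-CQA entailment is \conexp-complete.
\end{proposition}

For arbitrary datasets everything remains decidable, but the intersection semantics becomes the hardest of the three.

\begin{proposition}\label{prop:pu}
Over $\Z$, $p$-repair existence, $p$-brave entailment and $p$-CQA entailment are \es-complete, and $p$-intersection entailment is \ees-complete. Existence of a $p$-conflict is in \es.
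\end{proposition}

A single repair can encode an exponential-space computation, and hence count modulo a doubly exponential number. Different repairs use different moduli, so their intersection can have a triply exponential period. We show that it can spell out a word whose acceptance by a fixed finite automaton is \ees-hard.

\subsection{Results for $p$-Repairs over $\Q$}\label{sec:pQ}

On the dense timeline, a pointwise repair can place any finite number of tape cells in a bounded interval.

\begin{proposition}\label{prop:pQ}
Over $\Q$, each of the following is undecidable for a fixed propositional program and bounded datasets: $p$-repair existence, $p$-conflict existence, and entailment under each of the three $p$-semantics.
\end{proposition}

\section{Conclusion and Future Work}

We have determined the data complexity of repair existence and query entailment for interval-based and pointwise repairs, and have shown that the tractability of propositional programs over $\Z$ does not depend on the kind of repair. Three questions are left open. For conflict existence with arbitrary programs, we identify the decidable cases but give no matching lower bounds. We do not determine the degrees of undecidability in Proposition~\ref{prop:pQ}. Finally, we do not close the gaps left in \cite{BBK} for the non-recursive, core and linear fragments.

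\appendix

\section{Proofs for Section~\ref{sec:rep}}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
Take a consistent $x$-subset that derives $\beta$ nowhere. In each version, its $\mn{Fill}$-part can be enlarged without firing the first rule.
\begin{itemize}
\item In the unbounded version, this part misses arbitrarily late points. It still does after we add one point ($x=p$) or lengthen the interval by a finite amount ($x=i$).
\item In the bounded version for $x=i$, it is an interval of length less than $1$, and can be lengthened slightly.
\item In the bounded version for $x=p$, its complement is dense, and stays dense after we add one point.
\end{itemize}
Hence every repair derives $\beta$, contains no $\mn{Fill}$-point, and is a repair of $\D$. Conversely, no $\mn{Fill}$-point can be added to a repair of $\D$ that derives $\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:escape}]
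The point $(\mn{Esc},0)$ is consistent on its own and conflicts with every point of $\D$. So the new repairs are $\{(\mn{Esc},0)\}$ and the old repairs. The former does not entail $\mn{Good}@\{0\}$. The latter are non-empty, so they entail $\mn{Good}@\{0\}$, and they do not entail $\mn{Esc}@\{0\}$.
\end{proof}

\section{Proofs for Section~\ref{sec:prop}}

\begin{proof}[Proof of Proposition~\ref{prop:nc}]
Facts whose predicate occurs neither in $\Pi$ nor in the query belong to every repair and to no conflict, so they can be handled separately. View the rest of the input as a labelling of $(\Z,<)$. There is a set $D_P$ for each proposition $P$, a set for the query interval and, in the recognition problems, further sets for the candidate.

Each problem is expressed by a fixed sentence of monadic second-order logic (MSO). Indeed, since the ranges of $\Pi$ are fixed, being a model of $\Pi$ is first-order definable. Consistency and entailment for a tuple of sets $(X_P)_P$ are expressed by quantifying over the models that contain it. By normal form, the facts of $\D$ are the maximal intervals of the sets $D_P$. Therefore:
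\begin{itemize}
\item $(X_P)_P$ is a $p$-subset iff $X_P\subseteq D_P$ for all $P$;
\item it is an $i$-subset iff, moreover, $s,t\in X_P$ and $[s,t]\subseteq D_P$ imply $[s,t]\subseteq X_P$;
\item it is an $s$-subset iff it is a $p$-subset and each element of $D_P$ adjacent to an element of $X_P$ is in $X_P$.
\end{itemize}
Maximality, minimality, the intersection of all repairs and the three semantics now require only further quantification over sets.

Let $r$ be the quantifier rank of the sentence. Agreement on all MSO sentences of rank $r$ is an equivalence of finite index on labelled linear orders, and it is compatible with concatenation \cite{She}. So there is a morphism $h$ from finite words to a fixed finite monoid such that the truth of the sentence in $\cdots aaa\,u\,bbb\cdots$ depends only on $a$, $h(u)$ and $b$.

The input has this form with $u=b_1^{\ell_1}\cdots b_k^{\ell_k}$, where $k$ is linear in the input size. The letters $b_j$ and the binary numbers $\ell_j$ are found by sorting and subtracting endpoints. The element $h(b_j)^{\ell_j}$ is determined by comparing $\ell_j$ with constants and reducing it modulo a constant, as in \cite{W20}. These steps are in uniform $\textsc{TC}^0$. Multiplying $k$ elements of a fixed monoid is in \nc.

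For hardness, take a propositional program whose consistency problem is \nc-hard \cite{W20}. Replace $\bot$ by a fresh proposition $\beta$ and add $q\gets\Diamond\beta$. Every dataset is now its own unique repair, and it entails $q@\{0\}$ iff it was originally inconsistent. Lemma~\ref{lem:filter} gives the same bound for repair existence.
\end{proof}

\section{Constructions for Sections~\ref{sec:i} and~\ref{sec:pZ}}

\subsection{Automata for the Upper Bounds}

We use three known results.

\begin{fact}[\cite{V88,V98,DK}]\label{f:two}
A two-way alternating B\"uchi or co-B\"uchi automaton on infinite words with $k$ states has an equivalent nondeterministic B\"uchi automaton whose states are strings of length polynomial in $k$, and which can be generated on the fly in polynomial space.
\end{fact}

\begin{fact}[\cite{SVW}]\label{f:compl}
Nondeterministic B\"uchi automata can be complemented in exponential time, and their inclusion problem is in \ps.
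\end{fact}

\begin{fact}[\cite{Sch}]\label{f:mat}
Every Boolean $N\times N$ matrix $M$ satisfies $M^{\ell}=M^{\ell+N!}$ for all $\ell\ge N^2$.
\end{fact}

Ground $\Pi$ over the constants of $\Pi$, $\D$ and the query, adding one constant if there is none. Nothing is lost: mapping every other constant to one of these turns a model of the ground rules into a model of $\Pi$. A box in a head can be moved to the body as a diamond of the opposite direction. The least model of $\B$ is thus the least solution of polynomially many conditions
\begin{equation}\label{eq:sys}
\text{$\alpha$ holds at $t$ if $(\alpha,t)\in\B$ or $\psi_\alpha$ holds at $t$,}
\end{equation}
where $\psi_\alpha$ is a positive temporal formula of polynomial size and fixed nesting depth.

\paragraph{Cells}
Over $\Z$, a \emph{cell} is a timepoint, and all references below to the sets $F_0,F_1,F_2$ should be ignored. Over $\Q$ we only need $x=i$, and we use a decomposition like the rulers of \cite{W19}. Rescale time so that the finite endpoints of the ranges of $\Pi$ are integers.

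Let $F\subseteq[0,1)$ be a finite set of rationals containing $0$. The \emph{$F$-cells} are the elements of $F+\Z$ and the open intervals between consecutive elements. A set of points is \emph{on $F$} if each atom holds on a union of $F$-cells. An \emph{$F$-automorphism} is an order automorphism of $\Q$ that commutes with $t\mapsto t+1$ and fixes $F$ pointwise. These maps preserve the models of $\Pi$ and act transitively on every $F$-cell. Hence the least model of a set on $F$ is again on $F$.

Let $F_0$ consist of $0$ and the fractional parts of the finite endpoints in $\D$ and the query. Obtain $F_1$ from $F_0$, and then $F_2$ from $F_1$, by inserting $2|\D|$ equally spaced values into every gap, including the gap that ends at $1$. Here $|\D|$ is the number of facts. An $i$-subset has at most $2|\D|$ endpoints, which gives two observations.
\begin{itemize}
\item[(G1)] Every $i$-subset can be moved onto $F_1$ by an $F_0$-automorphism. Such maps fix $\D$ and the query, so they preserve repairs, conflicts and entailment.
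\item[(G2)] Every $i$-subset can be moved onto $F_2$ by an $F_1$-automorphism. So, to test maximality or minimality of a set on $F_1$, it suffices to compare it with $i$-subsets on $F_2$.
\end{itemize}

From now on, ``cell'' means $F_2$-cell. Number the cells consecutively by integers, giving $0$ to $\{0\}$. Punctual cells have even numbers, and adding $1$ to a timepoint adds $K=2|F_2|$ to the number of its cell.

Suppose that $t$ lies in cell $j$ and $\varrho$ is a non-empty range with endpoints $a\le b$. Then $t+\varrho$ meets the cells $j+Ka,\dots,j+Kb$, except that for even $j$ an open bracket excludes the corresponding end. This describes the boxes and diamonds. Further, $A\until_\varrho A'$ holds in cell $j$ iff, for one of these cells $j'$, $A'$ holds in $j'$, and $A$ holds strictly between $j$ and $j'$ and in the odd cells among $j,j'$. The condition on $A$ is dropped if $j'=j$ and $0\in\varrho$. The operator $\mathcal S$ is symmetric.

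On either timeline, we can therefore rewrite $\psi_\alpha$ as a positive formula of polynomial size over cell numbers. It uses parity tests, next, previous, and the non-metric operators until, since, always in the future and always in the past.

\paragraph{Small automata}
The \emph{word} of a set of points lists, at position $j\ge0$, the atoms that hold in cell $j$ and those that hold in cell $-j-1$. Several sets are written on parallel tracks. The word of an $i$-subset changes its letter at most $2|\D|$ times.

Call a nondeterministic B\"uchi automaton \emph{small} if its states and letters are strings of polynomial length, and its initial states, accepting states and transitions can be recognised in polynomial space. Small automata are closed under projection and under polynomially many unions and intersections. Their emptiness is decidable in \ps, and they can be written out in exponential time. With binary counters, they can generate the word of $\D$ or of the query interval, and check that a track is an $x$-subset or is on $F_1$.

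\begin{lemma}\label{lem:aut}
There are small automata for each of the following properties of $\B$: it is consistent; it is inconsistent; it derives the query; it does not derive the query.
\end{lemma}

\begin{proof}
Use the standard evaluation game for the fixed point~\eqref{eq:sys}. A position consists of a subformula and a cell. Prover resolves disjunctions, Refuter resolves conjunctions, and temporal operators are unfolded one cell at a time. At an atom $\alpha$, Prover wins if $\B$ contains $\alpha$ in that cell, and otherwise play continues with $\psi_\alpha$.

Atoms, until and since are least fixed points, and the atoms are outermost. So Prover wins an infinite play iff it eventually unfolds a single always-formula forever. This game is a two-way alternating co-B\"uchi automaton with polynomially many states, which remember the sign and parity of the current cell.

Start it in the formula ``$\bot$ holds somewhere'', or in ``the query atom holds in every cell of the query interval'', with that interval supplied on an auxiliary track. The dual B\"uchi automata accept the complements. Apply Fact~\ref{f:two} and project away the auxiliary track.
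\end{proof}

We obtain a small automaton $\mn{Cand}$ for the consistent $x$-subsets (on $F_1$). We also obtain a small automaton $\mn{Ext}$ for the sets that are strictly contained in a consistent $x$-subset (on $F_2$), by guessing the larger set. By (G2),
\begin{equation}\label{eq:rep}
\text{the $x$-repairs (on $F_1$) are described by the words in } L(\mn{Cand})\setminus L(\mn{Ext}).
\end{equation}
Exchanging the roles of consistency and inconsistency, and of larger and smaller, gives the same kind of description for $x$-conflicts.

\begin{lemma}\label{lem:few}
Consider a Boolean combination of polynomially many small automata, and a polynomial bound $h$. Whether it accepts a word with at most $h$ changes of letter is decidable in \nexp.
\end{lemma}

\begin{proof}
Such a word is $b_1^{\ell_1}\cdots b_h^{\ell_h}b^\omega$. Let $N$ bound the number of states of each automaton. Acceptance depends only on $b$ and on the powers $M_{b_j}^{\ell_j}$ of the Boolean transition matrices. By Fact~\ref{f:mat}, we may assume $\ell_j<N^2+N!$, so $\ell_j$ has exponentially many bits. Guess the letters and the exponents, compute the powers by repeated squaring, and compute the states from which $b^\omega$ is accepted.
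\end{proof}

\subsection{Gadgets for the Lower Bounds}

\paragraph{Programs as data}
It is convenient to let a propositional program $P$ depend on the input. Our programs $P$ use only finitely many rule \emph{shapes}, that is, rules up to renaming of propositions. They may use a proposition $\mn{start}$ that is true exactly at time $0$ and cannot be deleted. The next lemma turns $P$ into data while controlling the repairs that delete parts of it.

\begin{lemma}\label{lem:data}
Fix a finite set of shapes and $x\in\{i,p\}$. There are fixed programs $\Pi_a,\Pi_b$ and polynomial-time maps that take $(\D,P)$ to datasets $\D_a,\D_b$ as follows.
\begin{itemize}
\item[(a)] Up to renaming atoms, the $x$-repairs of $(\D_a,\Pi_a)$ are the $x$-repairs of $(\D,P)$, each extended by the same non-empty set of facts, which encodes $P$. Together with these facts, any subset of $\D$ derives the same propositions as under $P$. The empty interpretation is a model of $\Pi_a$.
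\item[(b)] $(\D_b,\Pi_b)$ has an $x$-repair, and it entails a fixed query under $x$-CQA semantics iff every $x$-repair of $(\D,P)$ derives the proposition $q$ at $0$. If $\D$ is bounded, so is $\D_b$.
\end{itemize}
\end{lemma}

\begin{proof}
Turn propositions into constants, and replace each fact $g@\iota$ by $\mn{Val}(g)@\iota$. Suppose that $P$ has $m$ rules. Its \emph{code} consists of the following atoms at time $0$: $\mn{First}(0)$, $\mn{Last}(m)$, and $\mn{Rule}_\rho(j-1,j,\vec g)$ whenever the $j$th rule has shape $\rho$ and propositions $\vec g$. Let $\Pi_0$ contain
\begin{align*}
\mn{Reach}(z)&\gets\mn{First}(z), &
\mn{Reach}(z')&\gets\mn{Reach}(z)\land\mn{Rule}_\rho(z,z',\vec v),\\
\mn{Val}(\mn{start})&\gets\mn{First}(z), &
\Box\,\mn{All}&\gets\mn{Reach}(z)\land\mn{Last}(z).
\end{align*}
For each shape $\rho$, it also contains the rule $\rho$ with its $k$th proposition replaced by $\mn{Val}(v_k)$, and with $\mn{All}\land\Diamond\mn{Rule}_\rho(z,z',\vec v)$ added to its body. On sets that contain the whole code, $\Pi_0$ behaves as $P$. A set that lacks a code fact does not derive $\mn{All}$ and is consistent.

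For (a), apply Lemma~\ref{lem:filter} with $\beta=\mn{All}$.

For (b), first add facts $e_1@\{0\}$ and $e_2@\{0\}$ to $\D$, and the rule $\bot\gets e_1\land e_2$ to $P$. Then extend $\Pi_0$ by $\mn{Ans}\gets\mn{Val}(q)$ and $\mn{Ans}\gets\mn{Val}(e_1)\land\mn{Val}(e_2)$, and ask $\mn{Ans}@\{0\}$. The repairs that lack a code fact are obtained by deleting exactly one code fact and nothing else. They exist and entail the query. Every other repair consists of the code, a repair of the original instance, and one of $e_1,e_2$. It entails the query iff that repair derives $q$ at $0$.
\end{proof}

\paragraph{Testers}
A \emph{tester} reads a word over a fixed alphabet $\Gamma$ and has a parameter $c\in[0,2^n)$. Its state is a bit string, initially zero. A circuit with binary gates computes the next state from $c$, the current state and the current letter. One state bit is called the \emph{flag}. Any deterministic polynomial-space procedure that reads one letter per step can be compiled into a tester in polynomial time.

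To simulate a tester, use a proposition for each letter and two propositions $w^0,w^1$ for each wire $w$, with the rules
\begin{align*}
&\mn{tick}\gets\mn{start},\qquad \mn{tick}\gets\ominus\mn{tick},\\
&w^{a\circ b}\gets\mn{tick}\land u^a\land v^b &&\text{for each gate $w=u\circ v$ and bits $a,b$},\\
&s^0\gets\mn{start},\qquad s^b\gets\ominus w^b &&\text{if gate $w$ computes the next value of state bit $s$},\\
&\ell^b\gets\gamma &&\text{if input wire $\ell$ has value $b$ on the letter $\gamma$}.
\end{align*}
If the parameter wires and the letters have unique values, the state derived at time $t\in\mathbb N$ is the state after $t$ letters. If only a prefix of a word is present, whatever is derived is also derived for each continuation.

In particular, let $P$ simulate a polynomial-space machine with no letters or parameter, and add $q\gets\Diamond\mn{flag}^1$. The code of $P$ is a bounded dataset, consistent with $\Pi_0$, for which entailment of $\mn{Val}(q)@\{0\}$ is \ps-hard. This gives all the \ps{} lower bounds for entailment in Table~\ref{tab}. Lemma~\ref{lem:filter} then gives those for existence.

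\paragraph{Probes}
We make maximality quantify universally over the parameter. By simulating a counter as above, let $k_j^b$ hold at $t\in\mathbb N$ iff bit $j$ of $t\bmod 2^n$ is $b$. Let $c_j$ be the parameter wires of the tester. Take a new proposition $T$, whose points we call \emph{probes}, and add
\[
\bot\gets\gamma\land\gamma'\quad(\gamma\ne\gamma'\in\Gamma),\qquad
\Box c_j^b\gets T\land\Diamond^-_{[0,1)}k_j^b,\qquad
\bot\gets c_j^0\land c_j^1 .
\]
Add also one of the following two rules:
\[
\text{(R)}\ \ \bot\gets\Diamond T\land\mn{flag}^1,
\qquad\qquad
\text{(S)}\ \ \bot\gets\mn{start}\land\Diamond T\land\boxplus_{[0,\infty)}\mn{flag}^0 .
\]
With (R), the tester \emph{accepts} if it raises the flag at some time. With (S), used only over $\Z$, it accepts if it never does. The construction has the following property.
\begin{itemize}
\item[($*$)] A probe-free set of letter points is consistent iff it has at most one letter at each time. If it is consistent and spells a word $w$ at the times in $\mathbb N$, then adding a probe at $t\ge0$ makes it inconsistent iff the tester accepts $w$ with parameter $\lfloor t\rfloor\bmod2^n$.
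\end{itemize}

\paragraph{Tilings}
A \emph{tiling system} of width $W=2^m$ has a fixed set of tiles and a circuit of size polynomial in $m$. The circuit decides whether a $2\times2$ block of tiles is allowed, given its column number and whether it meets the first row. A \emph{square tiling} has $W$ rows of length $W$, a \emph{corridor tiling} has infinitely many, and in both all blocks must be allowed.

By the usual encoding of machine runs, existence of a square tiling is \nexp-hard and existence of a corridor tiling is \es-hard. For the latter, let the machine get stuck on rejection and idle forever on acceptance. A tester that reads the rows in order can check all blocks in columns $c,c+1$ with $O(m)$ bits of memory. We call it the \emph{column tester}.

\section{Proofs for Section~\ref{sec:i}}

\subsection{Upper Bounds in Proposition~\ref{prop:iZ}}

By \eqref{eq:rep} and Lemmas~\ref{lem:aut} and~\ref{lem:few}, existence of an $i$-repair that does not derive the query is in \nexp. This gives the bound for CQA.

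For the other problems, let $\B$ be a consistent $i$-subset. Call a point \emph{blocked} if adding it to $\B$ causes inconsistency. Call $\B$ \emph{settled} if every fact $\varphi=\alpha@\iota$ of $\D$ satisfies one of the following.
\begin{itemize}
\item[(a)] $\B_\varphi\neq\emptyset$, and $(\alpha,t)$ is blocked for each $t\in\iota\setminus\B_\varphi$ adjacent to $\B_\varphi$.
\item[(b)] $\B_\varphi=\emptyset$, and in each direction in which $\iota$ is unbounded there are arbitrarily distant $t\in\iota$ with $(\alpha,t)$ blocked.
\end{itemize}

\begin{lemma}\label{lem:settled}
Every $i$-repair is settled. Every settled $\B$ is contained in an $i$-repair $\R$ such that $\R_\varphi=\B_\varphi$ whenever $\B_\varphi\ne\emptyset$.
\end{lemma}

\begin{proof}
The first claim follows from maximality. For the second, process the facts of type (b) in turn, noting that blocked points remain blocked as the set grows. If no point of the current fact can be added, do nothing. Otherwise, choose a point that can be added. By (b), the intervals around it that can be added lie in a bounded set, so we can add a maximal one.

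Let $\R$ be the result. Any larger $i$-subset contains either a point adjacent to some non-empty $\R_\varphi$, or a point of a fact that $\R$ omits entirely. All such points are blocked, so $\R$ is a repair.
\end{proof}

The settled sets are recognised by a small automaton. For (a), it runs the automaton for inconsistency on the at most two extended sets. For (b), let $N$ be the number of states of that automaton. For each unbounded direction, guess a time $t\in\iota$ on that side such that the word of $\B$ is constant from $N$ positions before $t$ onwards, and check that $(\alpha,t)$ is blocked. If (b) holds, any sufficiently distant blocked point qualifies. Conversely, an accepting run repeats a state within these $N$ positions, and pumping yields arbitrarily distant blocked points.

By Lemma~\ref{lem:settled}, a repair exists iff a settled set exists, and a query is bravely entailed iff some settled set derives it. Both conditions are in \ps.

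For the intersection, let $\varphi=\alpha@\iota$ and $t\in\iota$. By Lemma~\ref{lem:settled}, some repair omits $(\alpha,t)$ iff there is a settled $\B$ that either blocks $(\alpha,t)$ or satisfies $t\notin\B_\varphi\ne\emptyset$. A small automaton, say with $N'$ states, recognises such $\B$ with $t$ marked on another track. So we can decide $t\in\I_\varphi$ in \ps.

After $\B$ is projected away, acceptance on each half-line depends only on a power of the transition matrix of the unmarked letter. By Fact~\ref{f:mat}, membership in $\I_\varphi$ is therefore periodic beyond $(N')^2$ and the finite endpoints of $\iota$. As $\I_\varphi$ is convex, membership is in fact constant there. So the finite endpoints of $\I$ have polynomially many bits, and $\I$ can be computed in polynomial space. It remains to test whether $\I$ derives the query, which is in \ps{} by Lemma~\ref{lem:aut}.\qed

\subsection{Upper Bounds in Proposition~\ref{prop:iQ}}

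By (G1), \eqref{eq:rep} and Lemma~\ref{lem:few}, the following are in \nexp: existence of an $i$-repair, of one that derives the query, of one that does not, and of an $i$-conflict. The argument for conflicts also applies over $\Z$.

For a repair $\R$ on $F_1$, let $\R^\circ$ be its largest subset on $F_0$. All repairs are images of repairs on $F_1$ under $F_0$-automorphisms, and these maps act transitively on each $F_0$-cell. Hence
\[
\I=\bigcap\{\R^\circ\mid \R\text{ is an $i$-repair on }F_1\}.
\]
If $\D$ is bounded, its $i$-subsets on $F_2$ have descriptions of polynomial size. We can then enumerate the repairs on $F_1$ and compute $\I$ in polynomial space. This gives the four \ps{} bounds.

It remains to treat the intersection semantics for arbitrary $\D$. For a fact $\varphi$, the sets $\R^\circ_\varphi$ are intervals in the sequence of $F_0$-cells. Their intersection equals the intersection of two of them, unless their left ends are unbounded above or their right ends are unbounded below.

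Let $N$ bound the number of states of $\mn{Cand}$ and $\mn{Ext}$. Choose $\Theta$, with polynomially many bits, larger than $(2|\D|+1)N^2$ and than the positions of all finite endpoints of $\D$. Call $\R$ \emph{remote for} $\varphi$ if $\R_\varphi$ is non-empty and lies entirely at positions beyond $\Theta$. In the two exceptional cases above, some repair is remote for $\varphi$.

Conversely, suppose that $\R$ is remote for $\varphi$. Its word has $N^2$ consecutive equal letters before position $\Theta$. By Fact~\ref{f:mat} and \eqref{eq:rep}, lengthening this block by multiples of $N!$ gives repairs whose $\varphi$-parts lie arbitrarily far away. Thus $\I_\varphi=\emptyset$.

Given $2|\D|$ repairs $\R_j$ on $F_1$, let $\J$ be $\bigcap_j\R_j^\circ$ without the points of those facts for which some $\R_j$ is remote. We have shown that $\I\subseteq\J$ always, with equality for a suitable choice of repairs. So the query is not entailed iff there is a choice for which $\J$ does not derive it. A small automaton reading the $\R_j$ in parallel can generate $\J$ and check this. The joint word of the $\R_j$ has polynomially many changes of letter, so Lemma~\ref{lem:few} applies.\qed

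\subsection{Lower Bounds in Propositions~\ref{prop:iZ} and~\ref{prop:iQ}}

The \ps{} bounds were obtained above. For the others, we reduce from square tiling. Let $d$ be the number of tiles, and give the $W^2$ squares of the grid the first $W^2$ primes greater than $d$. These primes have $O(m)$ bits and can be enumerated in polynomial space. A number $L\ge1$ \emph{codes} the assignment that puts tile $(L\bmod p)\bmod d$ on the square with prime $p$. By the Chinese remainder theorem, every assignment has a code.

Take the following tester over $\Gamma=\{X,Y\}$, with rule (R). Its parameter lists four numbers. It counts the letters modulo each of them that is non-zero, until the letter first changes, say after $L$ letters. It then tests whether the four numbers are the primes of a $2\times2$ block. If they are not, it raises the flag. If they are, it raises the flag iff $L$ codes an allowed block there. On a constant word, it never raises the flag.

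Let $\D=\{X@[0,\infty),\,Y@[0,\infty),\,T@[0,2^n)\}$. In a probe-free $i$-repair, the intervals of $X$ and $Y$ partition $[0,\infty)$, since otherwise one of them could be enlarged. At the times in $\mathbb N$, such a partition spells a constant word, or $X^LY^\omega$, or $Y^LX^\omega$, and every $L\ge1$ is possible. By ($*$), the partition is a repair iff the tester accepts for all parameters. So a probe-free $i$-repair exists iff there is a square tiling.

Over $\Z$, add $q\gets\Diamond T$. Every repair derives $q$ at $0$ iff there is no tiling. By Lemma~\ref{lem:data}(b), $i$-CQA entailment is \conexp-hard.

Over $\Q$, add instead
\[
\bot\gets\mn{tick}\land T,\qquad \bot\gets\mn{tick}\land(T\since_{(0,1)}\top).
\]
A single probe at a non-integer time fires neither rule, so the description of the probe-free repairs is unchanged. In a consistent $i$-subset, a non-empty $T$-interval now lies within some $(c,c+1)$ and ends strictly before $c+1$. It can be lengthened slightly without deriving any other new atom. Hence all repairs are probe-free, and a repair exists iff there is a tiling. Lemmas~\ref{lem:data}(a) and~\ref{lem:escape} give the four lower bounds.\qed

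\section{Proofs for Section~\ref{sec:pZ}}

\subsection{Proof of Proposition~\ref{prop:pb}}

A bounded dataset has finitely many points, so every consistent subset extends to a $p$-repair. A query is thus bravely entailed iff some consistent subset derives it. This is an emptiness test for a small automaton.

Likewise, a point of $\D$ is outside $\I$ iff adding it to some consistent subset causes inconsistency. This too can be tested in \ps. So a small automaton with a position counter generates the word of $\I$, and we intersect it with the automaton for deriving the query.

To refute CQA entailment, guess a subset of the exponentially many points of $\D$. Its word is constant after a prefix of exponential length. Using \eqref{eq:rep} and Lemma~\ref{lem:aut}, check in exponential time that it is a repair and does not derive the query.

For \conexp-hardness, take the column tester with rule (R). It raises the flag after $W^2$ letters if all blocks it has checked are allowed, and otherwise never raises it. Let $\D$ consist of $T@[0,W-1]$ and $\gamma@[0,W^2-1]$ for each tile $\gamma$, and add $q\gets\Diamond T$. A probe-free repair has exactly one tile at each time in $[0,W^2-1]$. As in ($*$), such a choice of tiles is a repair iff the tester accepts for every column. So the repairs that do not derive $q$ are the square tilings. Apply Lemma~\ref{lem:data}(b).\qed

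\subsection{Upper Bounds in Proposition~\ref{prop:pu}}

By \eqref{eq:rep}, a repair exists iff $L(\mn{Cand})\not\subseteq L(\mn{Ext})$. For brave entailment, first intersect $\mn{Cand}$ with the automaton for deriving the query. For the failure of CQA entailment, intersect it with the automaton for not deriving the query. Conflict existence is a non-inclusion problem of the same kind. All these automata have exponential size, so Fact~\ref{f:compl} gives the \es{} bounds.

For the intersection semantics, build a B\"uchi automaton of doubly exponential size for $L(\mn{Cand})\setminus L(\mn{Ext})$. Delete the states that lie on no accepting run. Let $S_j$ be the set of states reachable in exactly $j$ steps. The letter of $\I$ at position $j$ is the intersection of the letters on the transitions that leave $S_j$, and $S_{j+1}$ is determined by $S_j$. So the word of $\I$ is generated deterministically with doubly exponential memory. Run the automaton for deriving the query along this word, and search for an accepting lasso in the product. By Savitch's theorem, this takes doubly exponential space.\qed

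\subsection{Lower Bounds in Proposition~\ref{prop:pu}}

\paragraph{Repairs as corridor tilings}
Take the column tester with rule (S), raising its flag on a forbidden block. Let $\D$ consist of $T@[0,\infty)$ and $\gamma@[0,\infty)$ for each tile $\gamma$. Add the rule
\[
\bot\gets\boxplus_{[0,\infty)}\Diamond^+_{[0,\infty)}T .
\]
Suppose that a consistent set contains a probe. Then it has only finitely many probes, and their times are congruent modulo $W$. Adding a later probe in the same residue class derives no other new atom and preserves consistency. So the set is not maximal.

Every repair is therefore probe-free, and has exactly one tile at each time $t\geq 0$. By ($*$), the repairs are exactly the corridor tilings. Lemmas~\ref{lem:data}(a) and~\ref{lem:escape} give \es-hardness of existence, brave entailment and CQA entailment.

\paragraph{A word defined by congruences}
For the intersection semantics we adapt the method of \cite{GL}. We use three results.
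\begin{enumerate}
\item For each language in \ps, there are a regular language $L_0$, a polynomial $m$ and logspace-uniform $\textsc{AC}^0$ circuits $C$ such that $z$ is in the language iff $C(z,0)\,C(z,1)\cdots C(z,2^m-1)\in L_0$. Here $m=m(|z|)$, and the second argument is written with $m$ bits (\cite{HLSVW}, in the form given in \cite{GL}).
\item Let $p_1,\dots,p_m$ be the first $m$ primes. The bits of a number $u<p_1\cdots p_m$ can be computed from its residues $u\bmod p_j$ by logspace-uniform \nc{} circuits \cite{CDL}.
\item A bounded fan-in circuit of logarithmic depth can be converted in logarithmic space into a sequence of instructions, each selecting a permutation of five elements according to one input bit, such that the product of the selected permutations is the identity iff the circuit outputs $0$ \cite{Bar}.
\end{enumerate}

\begin{lemma}\label{lem:word}
For each language $L$ in \ees, there are an alphabet $\Delta$, a deterministic finite automaton $\mathfrak A$ and, for each input $y$, a word $w_y\in\Delta^\omega$ and a predicate $V_y$ such that:
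\begin{itemize}
\item[(i)] $y\in L$ iff $\mathfrak A$ reaches an accepting state while reading $w_y$;
\item[(ii)] for all $k\ge0$ and $\delta\in\Delta$, we have $w_y(k)\ne\delta$ iff $V_y(k\bmod r,r,\delta)$ holds for some $r\ge1$;
\item[(iii)] $V_y(a,r,\delta)$ holds only for $r$ with at most $2^{\mathrm{poly}(|y|)}$ bits, and it is decidable, uniformly in $y$, in space $2^{\mathrm{poly}(|y|)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Pad $y$ to a string $z$ of doubly exponential length, so that the padded language is in \ps. Composing the three results gives a sequence of instructions whose product determines $C(z,u)$ for $u<2^m$. Each instruction depends on just one residue $u\bmod p_j$.

For each $u\ge0$, form a block of letters as follows. List the selected permutations and a separator. Then list $m$ answers, the $j$th saying whether $u\equiv2^m-1\pmod{p_j}$, and a second separator. All blocks have the same length $\lambda$, and use a fixed alphabet $\Delta$. The letter at offset $e<\lambda$ of block $u$ has the form $f(e,u\bmod\pi(e))$, where $\pi(e)$ is one of the primes. The number $\lambda$ and the functions $\pi$ and $f$ are computable in space $O(\log|z|)$. Let $w_y$ be the concatenation of the blocks for $u=0,1,2,\dots$.

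The automaton $\mathfrak A$ multiplies the permutations of each block and passes the resulting bit to a deterministic automaton for $L_0$. It stops, with the verdict of that automaton, after the first block whose answers are all positive. This is block $2^m-1$, because $p_1\cdots p_m\ge2^m$. This proves (i).

Let $V_y(a,r,\delta)$ say that, for $e=a\bmod\lambda$, we have $r=\lambda\pi(e)$, $a<r$ and $f(e,\lfloor a/\lambda\rfloor)\ne\delta$. If $k=u\lambda+e$ with $e<\lambda$, then
\[
k\bmod\lambda\pi(e)=(u\bmod\pi(e))\,\lambda+e ,
\]
which gives (ii). Finally, $\log|z|$ is singly exponential in $|y|$, and the symbols of $z$ can be recomputed from $y$ when needed. This gives (iii).
\end{proof}

\paragraph{Intersecting the repairs}
We build a tiling system whose exponential width $W$ exceeds the bounds in (iii). A row holds $y$, binary numbers $a<r$, and a work tape. It is a \emph{counting}, \emph{signal} or \emph{checking} row.
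\begin{itemize}
\item The first row has $a=0$ and an arbitrary $r\ge1$. It is a counting or signal row.
\item A counting row is followed by a counting or signal row, with $a$ replaced by $(a+1)\bmod r$.
\item The first tile of a signal row \emph{signals} some $\delta\in\Delta$. No other tile signals anything. The rows after a signal row are checking rows, which run a deterministic machine for $V_y(a,r,\delta)$. The machine gets stuck on rejection and idles forever on acceptance.
\end{itemize}
The relation between consecutive rows is recognised by a fixed finite automaton that reads the two rows in parallel. After annotating tiles with the states of this automaton, it can be enforced by $2\times2$ blocks. Counting forever gives a corridor tiling. Numbering rows from $0$, (ii) shows that some corridor tiling signals $\delta$ in row $k$ iff $w_y(k)\ne\delta$.

Take the instance constructed above, whose repairs are the corridor tilings. For each $\delta\in\Delta$, add the fact $\mn{Out}_\delta@[0,\infty)$, and add $\bot\gets\mn{Out}_\delta\land\gamma$ for each tile $\gamma$ that signals $\delta$. Sets with a probe are still not maximal. A probe-free repair still has a tile at every time, because a tile without a signal can always fill a vacancy.

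Each repair thus consists of a corridor tiling and all points $(\mn{Out}_\delta,t)$ such that the tile at $t$ does not signal $\delta$. Every corridor tiling occurs in this way. It follows that
\[
(\mn{Out}_\delta,kW)\in\I\quad\text{iff}\quad w_y(k)=\delta .
\]

It remains to run $\mathfrak A$ on these letters. Let $\mn{row}$ be a gate of the counter that has value $1$ exactly at the multiples of $W$. Use a proposition $d_s$ for each state $s$ of $\mathfrak A$, with initial state $s_0$, and add
\[
d_{s_0}\gets\mn{start},\qquad
d_s\gets\ominus d_s\land\ominus\mn{row}^0,\qquad
d_{s\cdot\delta}\gets\ominus d_s\land\ominus\mn{row}^1\land\ominus\mn{Out}_\delta .
\]
Add also $q\gets\Diamond d_s$ for each accepting state $s$. These rules do not contribute to deriving $\bot$, so the repairs are unchanged. By (i), $\I$ derives $q$ at $0$ iff $y\in L$.

Finally, apply Lemma~\ref{lem:data}(a). The code belongs to every repair, and hence to their intersection. So $p$-intersection entailment is \ees-hard for a fixed program.\qed

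\section{Proofs for Section~\ref{sec:pQ}}

\begin{proof}[Proof of Proposition~\ref{prop:pQ}]
Fix a deterministic Turing machine with a one-way infinite tape and an undecidable acceptance problem. Write its configurations as sequences of symbols. Position $0$ always holds a marker $\triangleright$, and every other position is updated by a function $f$ of its left neighbour, itself and its right neighbour. The blank $\sharp$ satisfies $f(\sharp,\sharp,\sharp)=\sharp$. The machine accepts iff the symbol $\mn{acc}$ appears. Let the initial configuration be $a_0a_1\cdots a_m\sharp\sharp\cdots$, with $a_0=\triangleright$ and $m\ge1$.

Put $t_j=j/(4m)$ and $\zeta=(\frac14,\frac12)$. The dataset consists of
\[
\mn{In}_{a_j}@\{t_j\}\ \ (0\le j\le m),\qquad
G@(t_{j-1},t_j)\ \ (1\le j\le m),\qquad G@\zeta,\qquad C@\zeta .
\]
Symbols are used as propositions. Let $\Pi_{\rm sim}$ contain the following rules, for all symbols $a,b,c$ with $b\ne\triangleright$:
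\begin{gather*}
a\gets\mn{In}_a,\qquad \sharp\gets C,\qquad \mn{Gap}\gets G,\qquad
\mn{Gap}\gets\ominus\mn{Gap},\qquad \triangleright\gets\ominus\triangleright,\\
f(a,b,c)\gets\ominus(\mn{Gap}\since_{(0,1)}a)\land\ominus b\land\ominus(\mn{Gap}\until_{(0,1)}c).
\end{gather*}

Call a subset $\B$ \emph{clean} if no time carries both $C$ and $G$. Its \emph{sites} are the times that carry $C$ or some $\mn{In}_a$. Two sites are \emph{linked} if $\B$ has $G$ at all times strictly between them. In a clean set, no site carries $G$, so each site is linked to at most one site on each side.

Symbols are derived only at times $k+s$, with $k\in\mathbb N$ and $s$ a site. Moreover, $\mn{Gap}$ holds at $k+s$, for $s\in[0,1)$, iff $\B$ has $G$ at $s$. In particular, $\mn{Gap}$ fails at $k$ and on $[k+\frac12,k+1]$. So the last rule computes the symbol of a site at level $k+1$ from the symbols of that site and of its two linked neighbours at level $k$.

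\emph{Claim: some clean set derives $\mn{acc}$ iff the machine accepts.} Consider a maximal chain of linked sites in a clean set. If it contains no $t_j$, only blanks are derived on it. Otherwise, its sites can be numbered consecutively so that $t_j$ receives $j$ and the sites in $\zeta$ receive numbers above $m$. By induction on $k$, the only symbol that can be derived at level $k$ on site number $j$ is the $j$th symbol of the $k$th configuration. This proves one direction.

For the other, let $\B_0$ contain all points of the dataset outside $\zeta$, finitely many $C$-points in $\zeta$, and $G$ on the rest of $\zeta$. If its sites are numbered $0,\dots,r$, it derives the $k$th configuration on sites $0,\dots,r-k$. For large $r$, it therefore derives $\mn{acc}$ if the machine accepts.

\emph{Repairs.} Add $\bot\gets C\land G$ to $\Pi_{\rm sim}$. The consistent sets are now the clean ones, and $\B_0$ is a $p$-repair. So some repair derives $\mn{acc}$ iff the machine accepts. The bounded version of Lemma~\ref{lem:filter} shows that repair existence is undecidable, and Lemma~\ref{lem:escape} gives the same for the three semantics. Both lemmas keep the program propositional and the dataset bounded.

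\emph{Conflicts.} Add the fact $U@(0,1)$, and extend $\Pi_{\rm sim}$ instead by
\begin{gather*}
\mn{Both}\gets C\land G,\qquad
\bot\gets\mn{In}_\triangleright\land\Diamond\mn{acc}\land\boxplus_{(0,1)}U,\\
\bot\gets\mn{In}_\triangleright\land\Diamond\mn{Both}\land(U\until_{(0,1)}\top).
\end{gather*}
Every inconsistent set contains $(\mn{In}_\triangleright,0)$ and has $U$ on some interval $(0,\varepsilon)$. If it is not clean, the last rule keeps it inconsistent after any one $U$-point is deleted. So every conflict is clean and derives $\mn{acc}$, and the machine accepts.

Conversely, suppose that the machine accepts, and take $\B_0$ as above. Consider its subsets that consist of $(\mn{In}_\triangleright,0)$, some other site points, and the $G$-points of some whole intervals between consecutive sites of $\B_0$. There are finitely many such subsets, so there is a minimal one, $\B_1$, that derives $\mn{acc}$.

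The derived symbols depend only on the sites and links. Deleting one $G$-point from $\B_1$ destroys the same links as deleting its whole interval, so $\mn{acc}$ is then no longer derived. By minimality, the same holds for each site point other than $(\mn{In}_\triangleright,0)$. That point and all points of $U@(0,1)$ are needed to fire the rule for $\bot$. Hence $\B_1$ together with $U@(0,1)$ is a $p$-conflict.
\end{proof}

\end{document}
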